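\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\SD}{\mathsf{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\frakK}{\mathfrak{K}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}

\title{A direct proof of the completeness of \\ derived interleaving distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asano and Ike that the derived category of sheaves on a manifold, as well as the Tamarkin category, is complete for the interleaving distance.
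We construct the interleavings with the limit directly, from one exact triangle and a telescoping sum.
The proof needs no estimates on cones, and it gives the optimal constants.
\end{abstract}

\section{Introduction}

Kashiwara and Schapira~\cite{KS18} defined an interleaving distance for derived sheaves on a vector space.
It was adapted to the Tamarkin category by Asano and Ike~\cite{AI20} and extended to general thickening kernels by Petit and Schapira~\cite{PS23}.
Asano and Ike~\cite{AI24} then proved that these distances are complete, which allowed them to attach sheaves to Hamiltonian homeomorphisms.
The purpose of this paper is to simplify the proof of completeness.

\subsection{Our results}

Fix a field $\bfk$ and a manifold $X$.
A thickening kernel $\frakK$ on $X$ determines a notion of $(a,b)$-isomorphism, and hence a pseudo-distance $d_\frakK$, on the unbounded derived category of sheaves $\SD(\bfk_X)$.
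The Tamarkin category $\cD(X) \subset \SD(\bfk_{X \times \bR})$ carries a pseudo-distance $d_{\cD(X)}$ of this kind.
The definitions are in Section~\ref{sec:distance}.
We reprove the following theorem, which is \cite[Thm.~1.1 and Cor.~4.5]{AI24}.

\begin{theorem}[see Corollary~\ref{cor:complete}]\label{thm:intro_complete}
For every thickening kernel $\frakK$ on $X$, every Cauchy sequence in $(\SD(\bfk_X),d_\frakK)$ converges.
The same holds in $(\cD(X),d_{\cD(X)})$.
\end{theorem}

We deduce it from the fact that a summable chain of interleavings can be composed without loss.
For a summable sequence $(a_n)_n$, put $a_{\ge n} \coloneqq \sum_{k \ge n} a_k$.

\begin{theorem}[see Theorem~\ref{thm:limit}]\label{thm:intro_limit}
Let $F_0,F_1,\dots \in \SD(\bfk_X)$.
Suppose that each pair $(F_n,F_{n+1})$ is $(a_n,b_n)$-isomorphic and that $\sum_n (a_n+b_n)<\infty$.
Then, for some $F_\infty \in \SD(\bfk_X)$, each pair $(F_n,F_\infty)$ is $(a_{\ge n},b_{\ge n})$-isomorphic.
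\end{theorem}

This contains \cite[Thm.~4.3]{AI24}, where $a_n=b_n$ and the conclusion is a $(2a_{\ge n},24a_{\ge n})$-isomorphism.
The factors $2$ and $24$ both become $1$, which is best possible (Remark~\ref{rem:sharp}).

The object $F_\infty$ is a homotopy colimit, that is, the cone of an endomorphism $\theta$ of a direct sum.
If it were a genuine colimit, the existence part of its universal property would give the interleaving morphisms, and the uniqueness part would prove the interleaving identity on $F_\infty$.
A homotopy colimit has only the existence part.
However, for a Cauchy sequence, taking partial sums gives a left inverse of $\theta$ up to an arbitrarily small thickening.
This restores uniqueness up to the same thickening (Proposition~\ref{prop:cancel}), which is enough.

\subsection{Related work}

For categories with genuine sequential limits or colimits, completeness theorems are due to Cruz~\cite{Cruz} and Scoccola~\cite{Scoccola}.
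Lemma~\ref{lem:inverse} below is the part of their argument that remains valid for homotopy colimits.
Cruz also states completeness for the convolution distance on $\SD(\bfk_{\bR^m})$ in \cite[\S5.4]{Cruz}.

Our limit object is the one introduced in \cite{AI24}, but the proof that it is a limit is different.
In that paper, the octahedral axiom is used to show that the cone of an interleaving morphism is torsion (Lem.~4.1 and Prop.~4.2).
The $3 \times 3$ lemma carries this estimate to the homotopy colimit.
The torsion estimate is then converted into a weak isomorphism (Lem.~3.4), and finally into an $(a,b)$-isomorphism (Rem.~3.3).
None of these steps occurs here.
Guillermou and Viterbo~\cite[Prop.~6.22]{GV24} independently proved a completeness theorem for sheaves; like Asano and Ike, they compare the homotopy colimit with that of a constant sequence.
A version for categories with an $\bR$-action appears in Kuwagaki--Zhang~\cite[\S5.4]{KZ25}.

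Two further ingredients are borrowed.
Keeping track of thickenings by giving weights to morphisms is the formalism of persistence categories \cite{Scoccola,BCZ}; see also the Novikov-linear formulation of Ike--Kuwagaki~\cite[\S8.2]{IK23}.
The partial sums are a weighted form of the classical splitting of the B\"okstedt--Neeman triangle~\cite{BN93} of a constant sequence, which is also the usual proof that $\varprojlim^1$ vanishes for a tower of surjections.
Our contribution is the observation that this splitting can replace all the cone estimates, and that it yields the sharp constants.

\subsection{Organization}

Section~\ref{sec:distance} contains the definitions and the notation for weighted morphisms.
Theorems~\ref{thm:intro_complete} and~\ref{thm:intro_limit} are proved in Section~\ref{sec:complete}.

\section{Interleaving distance and Tamarkin category}\label{sec:distance}

In this section, we fix notation and state the standard facts that we use.
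For operations on sheaves see \cite{KS90}, and \cite{Spa88} for unbounded complexes.

\subsection{Thickening kernels}

A \emph{thickening kernel} on $X$ \cite[\S1.2--1.3]{PS23} is a functor $a \mapsto \frakK_a$ from $(\bR_{\ge 0},\le)^{\mathrm{op}}$ to $\SD(\bfk_{X \times X})$, equipped with isomorphisms $\frakK_0 \simeq \bfk_{\Delta_X}$ and $\frakK_a \circ \frakK_b \simeq \frakK_{a+b}$ that are associative, unital, and natural in $a$ and $b$.
Here $\Delta_X$ is the diagonal and $\circ$ is the composition of kernels.
For $F \in \SD(\bfk_X)$, we put
\[
  K_aF \coloneqq \frakK_a \circ F = \mathrm{R}\,\mathrm{pr}_{1!}(\frakK_a \otimes \mathrm{pr}_2^{-1}F),
\]
and we write $\rho^a_F \colon K_aF \to F$ for the morphism induced by $\frakK_a \to \frakK_0$.
We identify $K_0$ with $\id$ and $K_aK_b$ with $K_{a+b}$, so that $\rho^0_F=\id_F$.
We use two properties.
\begin{enumerate}
\item[(K1)] The functor $K_a$ is triangulated and commutes with direct sums, and $\rho^a \colon K_a \to \id$ is a natural transformation compatible with the shift $[1]$.
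\item[(K2)] One has $K_b(\rho^a_F)=\rho^a_{K_bF}$ and $\rho^b_F \circ K_b(\rho^a_F)=\rho^{a+b}_F$.
\end{enumerate}
Property (K1) holds for any kernel and any morphism of kernels.
Property (K2) holds because $K_b(\rho^a_F)$ and $\rho^a_{K_bF}$ are both induced by $\frakK_{a+b} \to \frakK_b$.

\subsection{Weighted morphisms and interleaving distance}

For $a \ge 0$, a \emph{morphism of weight $a$} from $F$ to $G$ is an element of
\[
  \Hom_a(F,G) \coloneqq \Hom(K_aF,G).
\]
Ordinary morphisms have weight $0$.
The product of $u \in \Hom_a(F,G)$ and $v \in \Hom_b(G,H)$ is
\[
  vu \coloneqq v \circ K_b(u) \in \Hom_{a+b}(F,H).
\]
It is associative and biadditive.
We regard $\rho^a_F$ as an endomorphism of $F$ of weight $a$ and drop the subscript.
By (K2) and the naturality of $\rho^a$, every weighted morphism $u$ satisfies
\begin{equation}\label{eq:central}
  \rho^a u = u \rho^a, \qquad \rho^a\rho^b=\rho^{a+b}.
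\end{equation}
Thus we may, and will, compute with the $\rho^a$ as if they were scalars.

\begin{definition}[{\cite[\S3.1]{AI24}}]
An \emph{$(a,b)$-isomorphism} for $(F,G)$ consists of $\alpha \in \Hom_a(F,G)$ and $\beta \in \Hom_b(G,F)$ with $\beta\alpha=\rho^{a+b}$ and $\alpha\beta=\rho^{a+b}$.
If one exists, $(F,G)$ is called \emph{$(a,b)$-isomorphic}.
The infimum of $a+b$ over all such $(a,b)$ is denoted by $d_\frakK(F,G) \in [0,\infty]$.
\end{definition}

By \eqref{eq:central}, an $(a,b)$-isomorphism and an $(a',b')$-isomorphism compose to an $(a+a',b+b')$-isomorphism, so $d_\frakK$ is a pseudo-distance.
One can always increase $a$ and $b$ by multiplying $\alpha$ and $\beta$ by powers of $\rho$.

\subsection{Tamarkin category}\label{subsec:tamarkin}

Write $(t;\tau)$ for the coordinates on $T^*\bR$.
The \emph{Tamarkin category} $\cD(X)$ is the full subcategory of those $F \in \SD(\bfk_{X \times \bR})$ such that $\Hom(F,G)=0$ whenever $G$ has microsupport in $\{\tau \le 0\}$.
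Its pseudo-distance $d_{\cD(X)}$ is the restriction of $d_\frakK$ for the thickening kernel
\[
  \frakK_a=\bfk_{\Delta_X \times \{|t-t'| \le a\}}
\]
on $X \times \bR$.
For this kernel, $K_aF \simeq \bfk_{X \times [-a,a]} \star F$, where $\star$ is convolution in the variable $t$.

As the left orthogonal of a triangulated subcategory, $\cD(X)$ is closed under direct sums and cones.
It is also preserved by each $K_a$.
Indeed, by Tamarkin's projector theorem \cite{Tam18,GS14}, $\cD(X)$ is the essential image of the functor $\bfk_{X \times [0,\infty)} \star (-)$.
This functor commutes with $K_a$ because $\star$ is associative and commutative.

\section{Completeness of the derived category}\label{sec:complete}

In this section, we construct the limit object and its interleavings with the terms of the sequence.
Let $(F_n)_{n \in \bN}$ be a sequence in $\SD(\bfk_X)$ and let $(\alpha_n,\beta_n)$ be an $(a_n,b_n)$-isomorphism for $(F_n,F_{n+1})$, where $\sum_n(a_n+b_n)<\infty$.
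The numbers
\[
  c_n \coloneqq a_{\ge n}+b_{\ge n}
\]
are non-increasing and tend to $0$.
For $n \le m$, put $\alpha_{m,n} \coloneqq \alpha_{m-1}\cdots\alpha_n$ and $\beta_{n,m} \coloneqq \beta_n\cdots\beta_{m-1}$, the empty product being the identity.
In both symbols the first index is that of the target.
The weights are $a_{\ge n}-a_{\ge m}$ and $b_{\ge n}-b_{\ge m}$ respectively, and
\begin{equation}\label{eq:finite}
  \beta_{n,m}\alpha_{m,n}=\rho^{c_n-c_m}, \qquad \alpha_{m,n}\beta_{n,m}=\rho^{c_n-c_m}.
\end{equation}

Let $S \coloneqq \bigoplus_{m \in \bN} K_{a_{\ge m}}F_m$ and let $j_m \in \Hom_{a_{\ge m}}(F_m,S)$ be the inclusion of the $m$-th summand.
Since $K_w$ commutes with direct sums, a morphism $u$ of weight $w$ out of $S$ is the same thing as a family $(uj_m)_m$ of morphisms of weights $w+a_{\ge m}$ out of the $F_m$.
Define $\theta \colon S \to S$, of weight $0$, by
\[
  \theta j_m \coloneqq j_m-j_{m+1}\alpha_m,
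\]
and choose an exact triangle
\begin{equation}\label{eq:triangle}
  S \xrightarrow{\ \theta\ } S \xrightarrow{\ p\ } F_\infty \xrightarrow{\ \partial\ } S[1].
\end{equation}
Put $p_m \coloneqq pj_m \in \Hom_{a_{\ge m}}(F_m,F_\infty)$.
The equality $p\theta=0$ gives
\begin{equation}\label{eq:cocone}
  p_m\alpha_{m,n}=p_n \qquad (n \le m).
\end{equation}

We first construct a candidate for the inverse of $p_n$.

\begin{lemma}\label{lem:inverse}
For each $n$, there is $q_n \in \Hom_{b_{\ge n}}(F_\infty,F_n)$ such that
\[
  q_np_n=\rho^{c_n} \qquad\text{and}\qquad (p_nq_n-\rho^{c_n})\,p=0.
\]
\end{lemma}

\begin{proof}
Define $u \in \Hom_{b_{\ge n}}(S,F_n)$ by
\[
  uj_m \coloneqq
  \begin{cases}
    \rho^{c_n}\alpha_{n,m} & (m \le n),\\
    \rho^{c_m}\beta_{n,m} & (m \ge n).
  \end{cases}
\]
Both expressions have weight $b_{\ge n}+a_{\ge m}$, and they agree for $m=n$.
We have $uj_{m+1}\alpha_m=uj_m$: this is immediate for $m<n$, and follows from $\beta_m\alpha_m=\rho^{c_m-c_{m+1}}$ for $m \ge n$.
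Thus $u\theta=0$.
Applying the cohomological functor $\Hom(K_{b_{\ge n}}(-),F_n)$ to \eqref{eq:triangle}, we find $q_n$ with $u=q_np$.
In particular, $q_np_n=uj_n=\rho^{c_n}$.

The second equality amounts to $p_nuj_m=\rho^{c_n}p_m$ for all $m$.
For $m \le n$, this follows from \eqref{eq:cocone}.
For $m \ge n$, equations \eqref{eq:cocone} and \eqref{eq:finite} give
$p_nuj_m=\rho^{c_m}p_m\alpha_{m,n}\beta_{n,m}=\rho^{c_n}p_m$.
\end{proof}

The next proposition allows us to cancel $p$.
It takes the place of the uniqueness in the universal property of a colimit.

\begin{proposition}\label{prop:cancel}
If a weighted morphism $\varphi$ out of $F_\infty$ satisfies $\varphi p=0$, then $\rho^{c_n}\varphi=0$ for every $n$.
\end{proposition}

\begin{proof}
Define $h \in \Hom_{c_n}(S,S)$ by the finite sums
\[
  hj_m \coloneqq
  \begin{dcases}
    \phantom{-}\sum_{m \le k<n} \rho^{c_n} j_k\alpha_{k,m} & (m \le n),\\
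    -\sum_{n \le k<m} \rho^{c_n-c_k} j_kq_kp_m & (m \ge n).
  \end{dcases}
\]
Every term has weight $c_n+a_{\ge m}$, and both sums are empty for $m=n$.
Since $\alpha_{k,m+1}\alpha_m=\alpha_{k,m}$ and $p_{m+1}\alpha_m=p_m$, all terms of $h\theta j_m=hj_m-hj_{m+1}\alpha_m$ cancel except the one with $k=m$.
What remains is $\rho^{c_n}j_m$ if $m<n$, and $\rho^{c_n-c_m}j_mq_mp_m=\rho^{c_n}j_m$ if $m \ge n$.
Therefore
\[
  h\theta=\rho^{c_n}.
\]
By (K1), we can shift this identity to get $h[1]\,\theta[1]=\rho^{c_n}$ on $S[1]$.
As $\theta[1]\,\partial=0$, it follows that $\partial\rho^{c_n}=\rho^{c_n}\partial=0$.
Applying $\Hom(K_{c_n}F_\infty,-)$ to \eqref{eq:triangle}, we find $\sigma \in \Hom_{c_n}(F_\infty,S)$ with $p\sigma=\rho^{c_n}$.
Hence $\rho^{c_n}\varphi=\varphi p\sigma=0$.
\end{proof}

\begin{theorem}\label{thm:limit}
For every $n$, the pair $(F_n,F_\infty)$ is $(a_{\ge n},b_{\ge n})$-isomorphic.
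\end{theorem}

\begin{proof}
Choose $m \ge n$ with $c_m \le c_n-c_m$.
This is possible because $c_m \to 0$; if $c_n=0$, take $m=n$.
By Lemma~\ref{lem:inverse} and Proposition~\ref{prop:cancel}, the difference $p_mq_m-\rho^{c_m}$ is annihilated by $\rho^{c_m}$, and hence by $\rho^{c_n-c_m}$.
Put $q \coloneqq \beta_{n,m}q_m \in \Hom_{b_{\ge n}}(F_\infty,F_n)$.
Using \eqref{eq:cocone} and \eqref{eq:finite}, we get
\begin{align*}
  q\,p_n &= \beta_{n,m}\,q_mp_m\,\alpha_{m,n} = \rho^{c_m}\beta_{n,m}\alpha_{m,n} = \rho^{c_n},\\
  p_n\,q &= p_m\,\alpha_{m,n}\beta_{n,m}\,q_m = \rho^{c_n-c_m}p_mq_m = \rho^{c_n}.
\end{align*}
Thus $(p_n,q)$ is an $(a_{\ge n},b_{\ge n})$-isomorphism.
\end{proof}

\begin{corollary}\label{cor:complete}
Let $\mathcal{C}$ be a full subcategory of $\SD(\bfk_X)$ that is closed under countable direct sums, cones, and the functors $K_a$.
Then $\mathcal{C}$ is complete for $d_\frakK$.
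In particular, $(\SD(\bfk_X),d_\frakK)$ and $(\cD(X),d_{\cD(X)})$ are complete.
\end{corollary}

\begin{proof}
A Cauchy sequence in $\mathcal{C}$ has a subsequence $(F_n)_n$ with $d_\frakK(F_n,F_{n+1})<2^{-n}$.
Then $(F_n,F_{n+1})$ is $(a_n,b_n)$-isomorphic for some $a_n,b_n$ with $a_n+b_n<2^{-n}$.
The object $F_\infty$ lies in $\mathcal{C}$ by \eqref{eq:triangle}, and $d_\frakK(F_n,F_\infty) \le 2^{1-n}$ by Theorem~\ref{thm:limit}.
So the subsequence converges to $F_\infty$, and therefore so does the original Cauchy sequence.
For the Tamarkin category, apply this on $X \times \bR$; the hypotheses were checked in Section~\ref{subsec:tamarkin}.
\end{proof}

\begin{remark}\label{rem:sharp}
Neither constant in Theorem~\ref{thm:limit} can be lowered in general, whichever limit is chosen.
Take $X=\bR$ and $\frakK_a=\bfk_{\{|t-t'| \le a\}}$.
Then $K_a\bfk_{\{x\}}=\bfk_{[x-a,x+a]}$ and $\rho^a$ is the restriction to $\{x\}$.
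Hence $(\bfk_{\{x\}},\bfk_{\{y\}})$ is $(a,b)$-isomorphic exactly when $a,b \ge |x-y|$.
The sequence $F_n=\bfk_{\{a_{\ge n}\}}$ thus satisfies the hypothesis with $b_n=a_n$, and it converges to $\bfk_{\{0\}}$.
Any limit $G$ satisfies $d_\frakK(G,\bfk_{\{0\}})=0$.
If $(F_n,G)$ is $(a,b)$-isomorphic, then $(F_n,\bfk_{\{0\}})$ is $(a+\varepsilon,b+\varepsilon)$-isomorphic for all $\varepsilon>0$, and so $a,b \ge a_{\ge n}$.
\end{remark}

\begin{remark}
The triangle \eqref{eq:triangle} exhibits $F_\infty$ as the homotopy colimit of the objects $\frakK_{a_{\ge n}} \circ F_n$.
This is the description of the limit used for the microsupport estimates in \cite{AI24}, so Theorem~\ref{thm:limit} can replace \cite[Thm.~4.3]{AI24} in the symplectic applications given there.
\end{remark}

\end{document}
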